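\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}[2]{\par\medskip\noindent\textbf{Result #1.} \emph{#2}\par\medskip}
\begin{document}
\title{First Order BFT Embedding of Mixed Constrained Systems\\
and Chern-Simons Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a mixed constrained system has a weakly involutive BFT
embedding linear in the auxiliary variables whenever the lowest order BFT
equation can be solved on its constraint surface. The constraint matrix
need not be constant, and no special form of the Hamiltonian is required.
We find necessary and sufficient conditions for leaving the first class
constraints unchanged, and for correcting them by a quadratic term that
preserves their algebra. We also give a system which no number of
canonical auxiliary variables can convert. In non-abelian Chern-Simons
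theory we prove that the Gauss constraint must be modified, and we give a
first order embedding which keeps its algebra exactly.
\end{abstract}

\section{Introduction}
In Dirac's theory \cite{Dirac}, first class constraints generate gauge
transformations, while second class constraints are eliminated by changing
the bracket. The new bracket is often hard to quantize. The method of
Batalin, Fradkin and Tyutin (BFT) \cite{BF,BT} avoids it by adding one
variable $\eta$ for each second class constraint and extending the system
to a first class one. The existence theorem of \cite{BT} gives the
extended quantities as formal power series in $\eta$.

These series are known to terminate in special cases, notably for linear
constraints \cite{AD} and for a constant constraint matrix \cite{MS1}.
Conditions for an ansatz linear in $\eta$ to work were studied in
\cite{BN,SR}, and a sufficient condition for closed expressions in a class
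of nonlinear models was found in \cite{PT}. We know of no general
existence theorem at finite order.

A further question arises for \emph{mixed systems}, which have first class
constraints from the beginning, since the embedding may spoil them.
Monemzadeh and Shirzad \cite{MS} studied this for a constant constraint
matrix. They proposed, as a sufficient condition, that the last second
class constraints of each chain have constant brackets with the
Hamiltonian, and they left the exact condition open. They also proposed
two embeddings of non-abelian Chern-Simons theory. Earlier, Kim and Park
\cite{KP} had embedded that theory by adding a term quadratic in $\eta$ to
the Gauss constraint.

Here we settle both questions for regular systems with finitely many
degrees of freedom. In section 2 we show that if a BFT embedding exists at
all, then one of first order exists. This extends to field theories whose
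second class constraints contain no derivatives. We also find the exact
topological obstruction to conversion by canonical variables. In section 3
we derive the conditions which the first class constraints impose. They do
not involve the Hamiltonian, and the Gauss constraint of Chern-Simons
theory violates them. In section 4 we prove that these conditions are
sufficient, and obtain an embedding of Chern-Simons theory of the lowest
possible order.

Our main tool is classical. It is Weinstein's neighbourhood theorem
\cite{W}, proved by Moser's method \cite{Moser}. Its local form is
familiar in constrained dynamics \cite{MN}, and its equivariant form in
symplectic geometry \cite{GS}. We go through the construction because we
must later follow the first class constraints through each step.

\section{First order BFT embedding}
Let $M$ be a finite dimensional phase space with symplectic form $\Omega$,
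and write $X_f=\{\,\cdot\,,f\}$. Let $\phi_i$ $(i=1,\dots,n)$ and
$\tau_\alpha$ $(\alpha=1,\dots,m)$ be smooth constraints with independent
differentials on
\[
Z=\{\phi=0,\ \tau=0\}.
\]
Let $H_0$ be the Hamiltonian. We assume that on $Z$
\begin{equation}
\{\phi_i,\phi_j\}=\{\phi_i,\tau_\alpha\}=\{\phi_i,H_0\}=0,\qquad
\det\Delta\neq0,\quad
\Delta_{\alpha\beta}\equiv\{\tau_\alpha,\tau_\beta\}.
\label{mixed}
\end{equation}
We denote by $P$ the larger surface $\{\phi=0\}$, and by $K\subset TZ$ the
span of the $X_{\phi_i}$ along $Z$. We work in an open neighbourhood of
the \emph{whole} of $Z$, which is shrunk when necessary.

Introduce variables with $\{\eta_\alpha,\eta_\beta\}=\omega_{\alpha\beta}$,
where $\omega$ is constant and invertible. An \emph{embedding} is a set of
smooth functions $T_\alpha,\Phi_i,H$ near $Z\times\{0\}$ in $M\times\R^m$
such that
\begin{equation}
T|_{\eta=0}=\tau,\qquad \Phi|_{\eta=0}=\phi,\qquad H|_{\eta=0}=H_0,
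\label{bc}
\end{equation}
and all their mutual brackets vanish on $\{T=\Phi=0\}$. Thus involution is
understood weakly, as in \cite{BBG,KP}. The \emph{order} of an embedding
is its degree in $\eta$.

Put $\chi=\partial T/\partial\eta$ at $\eta=0$. The vanishing of
$\{T_\alpha,T_\beta\}$ on $Z\times\{0\}$ gives the lowest order BFT
equation
\begin{equation}
\Delta+\chi\,\omega\,\chi^T=0\qquad\text{on }Z.
\label{basic}
\end{equation}
It must hold for formal power series as well. It makes $\chi$ invertible,
so $\eta=0$ is an admissible gauge for the $T_\alpha$, and in this gauge
we recover the original system.

\res{1}{An embedding exists if and only if Eq.~(\ref{basic}) has a smooth
solution $\chi$ on $Z$. In that case there is an embedding in which $T$,
$\Phi$ and $H$ are all of first order in $\eta$.}

To prove sufficiency, call functions $\theta_1,\dots,\theta_m$ a
\emph{normalized set} if they vanish on $Z$, the differentials
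$d\phi,d\theta$ are independent there, and
\begin{equation}
\{\theta_\alpha,\theta_\beta\}=-\omega_{\alpha\beta}\qquad\text{on }Z.
\label{norm}
\end{equation}
Any smooth extension of a solution of (\ref{basic}) gives such a set,
$\theta=\chi^{-1}\tau$. Given a normalized set, let $\Sigma=\{\theta=0\}$.
It is a symplectic submanifold containing $Z$, with form $\Omega_\Sigma$.
We construct coordinates around it in three steps.

\emph{Step 1.} Let $\Delta'=(\{\theta_\alpha,\theta_\beta\})$ and
$W=-\Delta'\omega^{-1}$. Since $W=1$ on $Z$, the binomial series defines
$W^{-1/2}$ nearby. From $\omega W^T=W\omega$ we get
$W^{-1/2}\Delta'(W^{-1/2})^T=-\omega$. We replace $\theta$ by
$W^{-1/2}\theta$. Then (\ref{norm}) holds on all of $\Sigma$.

\emph{Step 2.} For $s\in\R^m$ put $h_s=-\theta^T\omega^{-1}s$. Let
$E(z,s)$ be the image of $z\in\Sigma$ under the time one flow of
$X_{h_s}$. On $\Sigma$ we have $\{\theta,h_s\}=s$, so
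$\theta(E(z,s))=s+O(s^2)$. Hence $E$ is a local diffeomorphism along
$\Sigma$ and the identity on $\Sigma$, and $(z,s)$ are coordinates in a
tubular neighbourhood. We take it star-shaped in $s$. Let $\Omega_0$ be
the sum of $\Omega_\Sigma$ and the constant form for which
$\{s_\alpha,s_\beta\}=-\omega_{\alpha\beta}$. At points of $\Sigma$ the
$s$-directions are spanned by the $X_{\theta_\alpha}$, which are
$\Omega$-orthogonal to $\Sigma$, and $ds=d\theta$. Therefore
$\Omega=\Omega_0$ at these points.

\emph{Step 3.} Let $\kappa_u(z,s)=(z,us)$ and
$R=s_\alpha\,\partial/\partial s_\alpha$. The one-form
\begin{equation}
\sigma=\int_0^1\kappa_u^*\,\iota_R(\Omega-\Omega_0)\,\frac{du}{u}
\label{sigma}
\end{equation}
vanishes at points of $\Sigma$ and satisfies $d\sigma=\Omega-\Omega_0$.
The forms $\Omega_t=\Omega_0+t(\Omega-\Omega_0)$, $0\le t\le1$, are
nondegenerate near $\Sigma$. Define $Y_t$ by
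\begin{equation}
\iota_{Y_t}\Omega_t=-\sigma.
\label{moser}
\end{equation}
Its flow $\psi_t$ fixes $\Sigma$, so it exists near $\Sigma$ up to $t=1$.
Since $\frac{d}{dt}\psi_t^*\Omega_t=\psi_t^*(-d\sigma+\Omega-\Omega_0)=0$,
we have $\psi_1^*\Omega=\Omega_0$.

From now on $(z,y)$ denotes the coordinates $(z,s)\circ\psi_1^{-1}$, on a
domain star-shaped in $y$. Functions of $z$ have the Dirac bracket of
$\Sigma$, they commute with $y$, and
\begin{equation}
\{y_\alpha,y_\beta\}=-\omega_{\alpha\beta}.
\label{yy}
\end{equation}
For any function $F(z,y)$ write $\bar F(z)=F(z,0)$, and consider the
surface
\begin{equation}
C=\{\bar\phi=0,\ y+\eta=0\}=\{z\in Z,\ y+\eta=0\}.
\label{C}
\end{equation}
The functions $y+\eta$ commute strongly with each other and with all
functions of $z$. On $Z$ a Dirac bracket involving $\phi_i$ equals the
Poisson bracket, so $\{\bar\phi_i,\bar\phi_j\}$ and
$\{\bar\phi_i,\bar H_0\}$ vanish for $z\in Z$. Thus $C$ is a first class
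surface of codimension $n+m$, and $\bar H_0$ is first class on it.
Functions $T,\Phi$ obeying (\ref{bc}) have independent differentials along
$Z\times\{0\}$, so they define $C$ near $Z\times\{0\}$ if they vanish on
it. Consequently, functions obeying (\ref{bc}) form an embedding as soon
as
\begin{equation}
T=0,\qquad\Phi=0,\qquad H=\bar H_0\qquad\text{on }C.
\label{test}
\end{equation}

Now define
\begin{equation}
F^\alpha=\int_0^1\frac{\partial F}{\partial y_\alpha}(z,uy)\,du,\qquad
\tilde F=F+F^\alpha\eta_\alpha=\bar F+F^\alpha(y+\eta)_\alpha .
\label{lin}
\end{equation}
The function $\tilde F$ is of first order in $\eta$. It equals $F$ at
$\eta=0$ and $\bar F$ on $C$. Hence
\begin{equation}
T=\tilde\tau,\qquad\Phi=\tilde\phi,\qquad H=\tilde H_0
\label{emb}
\end{equation}
satisfy (\ref{bc}) and (\ref{test}). This proves Result 1.

If one allows the constraints and $H_0$ to be redefined beforehand, as in
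\cite{MS}, one may use $y+\eta$, $\bar\phi$ and $\bar H_0$ themselves. The
converted constraints are then in strong involution with each other, with
$\bar\phi$ and with $\bar H_0$. Without redefinition, strong involution
and finite order are incompatible in general. Take $M=\R^2$, $\tau=(q,p)$
and $H_0=\cos q$. In four dimensions, a function commuting with two
independent commuting functions $T_1,T_2$ is locally a function of them,
so (\ref{bc}) forces $H=\cos T_1$. If $T_1$ is polynomial in $\eta$, it is
a nonconstant polynomial at $q=p=0$, and then $H$ is not a polynomial.

Result 1 has a local version in field theory. Let the canonical fields
take values in $M$, with the usual ultralocal bracket. Suppose the
$\tau_\alpha$ contain no spatial derivatives, while $\phi_i$ and the
Hamiltonian density may contain finitely many. If (\ref{basic}) is
solvable on $\{\tau=0\}\subset M$, the three steps with $n=0$ give a
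pointwise change of fields to $(z,y)$. We replace (\ref{lin}) by
\[
\tilde F=F+\sum_I F^{\alpha,I}\partial_I\eta_\alpha
=\bar F+\sum_I F^{\alpha,I}\partial_I(y+\eta)_\alpha,\qquad
F^{\alpha,I}=\int_0^1\frac{\partial F}{\partial(\partial_Iy_\alpha)}[z,uy]\,du,
\]
where $I$ is a spatial multi-index. The matrix relating $\tilde\tau$ to
$y+\eta$ is ultralocal and invertible. The new constraints are therefore
local combinations of $y+\eta$ and $\bar\phi$, and conversely. The latter
are first class for the same reason as before. We obtain a local embedding
of first order, however $\Delta$ depends on the fields.

Equation (\ref{basic}) can always be solved near a single point, but not
always along $Z$. One may hope to overcome this with more auxiliary
variables or with reducible constraints. To cover these possibilities,
call a first class surface $C'\subset M\times\R^{2d}$ a \emph{conversion
with $d$ canonical pairs} if it contains $Z\times\{0\}$ and
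\begin{equation}
TC'=TZ+(TC')^\perp\qquad\text{along }Z\times\{0\}.
\label{conv}
\end{equation}
Here $\perp$ denotes the symplectic complement. Equation (\ref{conv}) says
that the new directions are pure gauge. Every embedding gives a
conversion, and gauge unfixing \cite{MR} is the case $d=0$. Let
$N=(TZ)^\perp/K$, computed in $M$. This is the symplectic vector bundle
$Z\times\R^m$ with the form $\Delta$.

\res{2}{A conversion with $d$ canonical pairs exists if and only if
$N\oplus\R^{2d}$ has a Lagrangian subbundle. If one exists for some $d$,
then $2c_{2j+1}(N)=0$ for every odd Chern class of $N$.}

Suppose $C'$ is given. By (\ref{conv}), a vector of $TZ$ is orthogonal to
$TC'$ exactly when it is orthogonal to $TZ$, so $TZ\cap(TC')^\perp=K$.
Then $L=(TC')^\perp/K$ is an isotropic subbundle of $N\oplus\R^{2d}$. If
its rank is $l$, then $\dim C'=\dim Z+l$ and $\operatorname{codim}C'=n+l$.
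Adding these gives $2l=m+2d$, so $L$ is Lagrangian. As a complex bundle
$N\oplus\R^{2d}$ is then $L\otimes\mathbb C$, and the odd Chern classes of
a complexified real bundle are annihilated by 2 \cite{MSt}.

Conversely, suppose $L$ is given. Shrink $\Sigma=\{\tau=0\}$ so that it
retracts onto $Z$. Then $L$ extends over $\Sigma$, and the symplectic
normal bundle of $\Sigma\times\{0\}$ is $L\oplus L^*$. Choose a connection
$\nabla$ on $L$. On the total space of $L\oplus L^*$, with fibre
coordinates $(q,p)$, the form $\Omega_\Sigma-d\langle p,\nabla q\rangle$
is symplectic near the zero section. Weinstein's theorem \cite{W} states
that a neighbourhood of a symplectic submanifold is determined by the
submanifold and its symplectic normal bundle. So this space is a model for
a neighbourhood of $\Sigma\times\{0\}$. On $C'=\{z\in Z,\ p=0\}$ the form
restricts to the pull-back of $\Omega|_Z$. Its kernel has dimension
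$n+l=\operatorname{codim}C'$. Hence $C'$ is first class and satisfies
(\ref{conv}), which proves Result 2.

The obstruction already occurs for polynomial constraints on a flat phase
space. Take $M=T^*\R^3\times T^*\R^4$. Regard $x\in\R^3$ as an imaginary
quaternion, and $q\in\R^4$ and its momentum $p$ as quaternions. Let $J(x)$
be left multiplication by $x$, and put
\begin{equation}
\phi=|x|^2-1,\qquad \tau=p+\tfrac12J(x)q .
\label{quat}
\end{equation}
Then $\{\phi,\tau\}=0$ and $\Delta=J(x)$. Over the sphere $|x|=1$ in $Z$,
the bundle $N$ is $\R^4$ with complex structure $\pm J(x)$. It splits into
the complex lines $L_\pm=\{v:\ xv=\pm v\mathbf i\}$. The unit vectors of
$L_+$ obey $v\mathbf iv^{-1}=x$, so $L_+$ is a Hopf bundle. Right
multiplication by $\mathbf j$ commutes with $J(x)$ and maps $L_+$ onto
$L_-$. Hence $c_1(N)=\pm2$ on the sphere, and the system (\ref{quat}) has
no conversion for any $d$. For such a system one must give up constant
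auxiliary brackets, as is done in \cite{BGL}.

For $n=0$, Eq.~(\ref{yy}) is a symplectic basis of constraints along the
whole constraint surface. The global existence of such a basis was stated
as an open question in \cite{Kr}. By the construction above it exists if
(\ref{basic}) is solvable, and the converse follows on writing
$\tau=\chi y$. The constraints $\tau$ of (\ref{quat}), taken on $x\ne0$,
show that it need not exist.

\section{Obstructions in mixed systems}
The embedding (\ref{emb}) generally changes both the first class
constraints and their structure functions. We now ask when this can be
avoided.

Consider first the scheme of \cite{MS}. There $\Delta$ is constant,
$\omega=-\Delta$ and $T=\tau+\eta$. The flows of the $T_\alpha$ commute
and translate $\eta$. Transporting $H_0$ along them gives the unique $H$
with $\{T_\alpha,H\}=0$ strongly, and its Taylor series is the BFT series.

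\res{3}{For constant $\Delta$, these $T$ and $H$ together with
$\Phi=\phi$ form an embedding if and only if $\{\tau_\alpha,\phi_i\}=0$ on
$P$.}

The surface $C=\{\phi=0,\ \eta=-\tau\}$ projects onto $P$, and
$\{T_\alpha,\phi_i\}=\{\tau_\alpha,\phi_i\}$. This gives necessity. If the
condition holds, the flows of the $T_\alpha$ are canonical transformations
preserving $C$ and $H$. They carry every nearby point of $C$ to
$Z\times\{0\}$. At such points $(TC)^\perp\subset TC$ and $X_H$ is tangent
to $C$, by (\ref{mixed}) and $\{T,T\}=\{T,H\}=0$. The flows carry both
properties to the rest of $C$, which gives sufficiency.

So the brackets of the second class constraints with the Hamiltonian play
no role. What matters is that $\{\tau,\phi\}$ should vanish when only the
first class constraints are imposed.

Now let $\Delta$ and the embedding be arbitrary. Since $\chi$ is
invertible, $T=0$ can be solved as $\eta=-\theta$, where $\theta$ is a
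function on $M$. We have $\theta=\Lambda\tau$ with $\Lambda=\chi^{-1}$ on
$Z$, so $\theta$ is a normalized set. If $\Phi=\phi$, the extended
constraint surface is $\{\phi=0,\ \eta+\theta=0\}$. It projects onto $P$,
and it can be first class only if
\begin{equation}
\{\theta_\alpha,\phi_i\}=0\qquad\text{on }P.
\label{inv}
\end{equation}

More generally, let $\rho_i$ be constant matrices with
$\rho_i\omega+\omega\rho_i^T=0$, and try
\begin{equation}
\Phi_i=\phi_i+\mu_i(\eta),\qquad
\mu_i(\eta)=\tfrac12\eta^T\omega^{-1}\rho_i\eta,\qquad
\{\eta,\mu_i\}=\rho_i\eta .
\label{quad}
\end{equation}
This is the type of correction used for Chern-Simons theory in \cite{KP}.
Define matrices $\Gamma_i$, unique on $Z$, by
\[
\{\tau,\phi_i\}=\Gamma_i\tau+(\text{terms proportional to }\phi).
\]
The bracket $\{\eta+\theta,\Phi_i\}$ must vanish on the extended
constraint surface. Hence
\begin{equation}
\{\theta,\phi_i\}-\rho_i\theta=
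\bigl(\{\Lambda,\phi_i\}+\Lambda\Gamma_i-\rho_i\Lambda\bigr)\tau
+(\text{terms proportional to }\phi)
\label{defect}
\end{equation}
vanishes on $\{\phi+\mu(\theta)=0\}$. This surface is tangent to $P$ along
$Z$, and the $d\tau_\alpha$ are independent on $TP$. So the matrix
multiplying $\tau$ vanishes on $Z$. In terms of $\chi=\Lambda^{-1}$ this
reads
\begin{equation}
\{\chi,\phi_i\}=\Gamma_i\chi-\chi\rho_i\qquad\text{on }Z.
\label{par}
\end{equation}
It is a linear equation along the gauge orbits. With $\rho_i=0$ it is a
necessary condition for leaving $\phi_i$ unchanged.

Equation (\ref{par}) can fail for global reasons. Let
$M=\mathbb C^2\times\mathbb C$ with coordinates $(w,\zeta)$, whose real
and imaginary parts are canonical pairs. Take
\begin{equation}
\phi=\tfrac12(|w|^2+|\zeta|^2-1),\qquad
\tau=(\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta),\qquad H_0=0 .
\label{hopf}
\end{equation}
Here $Z=S^3$, $\Delta$ is constant and $\Gamma$ generates rotations of the
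plane. After a linear change of $\eta$ we have $\omega=-\Delta$, and
(\ref{basic}) says that $\chi\in SL(2,\R)$. For $\rho=0$, Eq.~(\ref{par})
gives $\chi(t)=e^{t\Gamma}\chi(0)$ along a gauge orbit, $0\le t\le2\pi$.
This loop is not contractible in $SL(2,\R)$, whereas the orbit is
contractible in $S^3$. So no embedding leaves $\phi$ unchanged, although
$\{\tau,H_0\}=0$. Together with Result 3, this shows that the condition of
\cite{MS} is neither necessary nor, by itself, sufficient.

Let us turn to Chern-Simons theory on a spatial torus,
\begin{equation}
\mathcal L=\frac k2\,\varepsilon^{\mu\nu\rho}
\Bigl(A_\mu\cdot\partial_\nu A_\rho+\frac13A_\mu\cdot[A_\nu,A_\rho]\Bigr),
\end{equation}
where the dot is an invariant inner product on the Lie algebra. In this
model $i,j=1,2$ are spatial indices. Write $D_i=\partial_i+[A_i,\cdot\,]$
and $B(A)=\partial_1A_2-\partial_2A_1+[A_1,A_2]$. The constraints are
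\cite{KP,MS}
\begin{equation}
\pi^0,\qquad
G=D_i\pi^i+\frac k2\varepsilon^{ij}\partial_iA_j,\qquad
\tau^i=\pi^i-\frac k2\varepsilon^{ij}A_j .
\label{cs}
\end{equation}
The first two are first class, and the first class Hamiltonian is
$H_0=-\int A_0\cdot G$. It is convenient to use
\[
a_1=A_1-\tau^2/k,\qquad a_2=A_2+\tau^1/k .
\]
Omitting the factor $\delta^{ab}\delta(\mathbf x-\mathbf y)$, we have
\begin{equation}
\{\tau^i,\tau^j\}=-k\varepsilon^{ij},\qquad
\{a_i,a_j\}=\varepsilon_{ij}/k,\qquad\{a_i,\tau^j\}=0 .
\label{split}
\end{equation}
Substituting $\pi^1=\frac12(ka_2+\tau^1)$ and
$\pi^2=\frac12(-ka_1+\tau^2)$ in (\ref{cs}), the terms linear in $\tau$
cancel and
\begin{equation}
G=kB(a)-\frac1k[\tau^1,\tau^2].
\label{G}
\end{equation}
For $G(\lambda)=\int\lambda\cdot G$, Eqs.~(\ref{split}) and (\ref{G}) give
\begin{equation}
\begin{gathered}
\{a_i,G(\lambda)\}=-\partial_i\lambda-[a_i,\lambda],\qquad
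\{\tau^i,G(\lambda)\}=[\lambda,\tau^i],\\
\{G(\lambda),G(\lambda')\}=G([\lambda,\lambda']).
\end{gathered}
\label{Galg}
\end{equation}

The second relation shows that $T=\tau+\eta$ is incompatible with an
unchanged $G$, as noticed in \cite{KP}. In fact no other choice of $T$
helps. We allow $T$ to be any power series in $\eta$, local or not. We
require only that its coefficients be regular, with $\chi$ invertible, at
the configuration $A=\pi=0$, which lies on $Z$.

\res{4}{If the Lie algebra is non-abelian, no such embedding of
Chern-Simons theory leaves the Gauss constraint $G$ unchanged.}

Choose constant $\lambda$ and $v$ with $[\lambda,v]\neq0$. The
configurations $A_\mu=0$, $\pi^1=\epsilon v$, $\pi^2=0$ satisfy $G=0$
exactly and have $\tau^1=\epsilon v$. Since $\chi$ is invertible, the
remaining extended constraints can be solved for $\eta$ and $\pi^0$ as
series starting at order $\epsilon$. The vector field $X_{G(\lambda)}$
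does not act on $\eta$. For constant $\lambda$ it vanishes at $A=\pi=0$,
so its action on the $\eta$-dependent terms of $T$ is of order
$\epsilon^2$. On this family of solutions of all the constraints we
therefore have
\[
\{T^1,G(\lambda)\}=\epsilon[\lambda,v]+O(\epsilon^2)\neq0,
\]
and the system is not first class.

The two proposals of \cite{MS} do not escape this difficulty. The first
divides by an expression that vanishes with $A_0$, so it is not regular.
The second uses a constant constraint matrix, which omits the last two
brackets in (\ref{Galg}) when the algebra is non-abelian.

\section{Solution}
We now show that the conditions of section 3 are sufficient. In both
methods below $T=\tilde\tau$ and $H=\tilde H_0$ are given by (\ref{lin}).
By (\ref{test}), it remains only to build the coordinates $(z,y)$ so that
the desired $\Phi$ vanishes on $C$.

\medskip
$\mathbf{1)}$ The first method leaves the first class constraints as they
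are. They may have arbitrary structure functions.

\res{5}{An embedding with $\Phi=\phi$ exists if and only if there is a
normalized set $\theta$ satisfying Eq.~(\ref{inv}). In that case $T$ and
$H$ can be taken of first order in $\eta$.}

Necessity was shown in section 3. For sufficiency we start the three steps
from the given $\theta$.

Equation (\ref{inv}) says that the $X_{\theta_\alpha}$ are tangent to $P$.
Functions with this property are closed under Poisson brackets and under
composition with smooth functions. Hence Step 1 preserves (\ref{inv}).

In Step 2 the flow of $h_s$ then preserves $P$. Since $P\cap\Sigma=Z$, we
have $P=\{z\in Z\}$ in the coordinates $(z,s)$. At a point $z\in Z$ we
have $(TP)^\perp=K_z$. The flow is canonical and preserves $P$, so at the
point $(z,s)$
\begin{equation}
TP=T_zZ\oplus\R^m,\qquad (TP)^\perp=K_z\oplus0 .
\label{K}
\end{equation}
The space $K_z\oplus0$ is also $\Omega_0$-orthogonal to $TP$. It is
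therefore $\Omega_t$-orthogonal to $TP$, and by counting dimensions
(\ref{K}) holds for every $\Omega_t$.

In Step 3 the field $R$ is tangent to $P$, and $\kappa_u$ preserves both
$P$ and $K\oplus0$. So Eq.~(\ref{sigma}) gives $\sigma(v)=0$ for every
$v\in K\oplus0$. By (\ref{moser}), $Y_t$ is $\Omega_t$-orthogonal to
$K\oplus0$, which means that it is tangent to $P$. Thus $\psi_1$ preserves
$P$, and $P=\{z\in Z\}$ also in the coordinates $(z,y)$. Hence $\phi$
vanishes on $C$, and Result 5 is proved.

Near a single point of $Z$ the criterion takes a simpler form: it holds if
and only if $\{\phi_i,\phi_j\}=0$ on $P$. This is necessary because the
extended constraint surface projects onto $P$. If it holds, the local
quotient of $P$ by the gauge orbits is symplectic, and the image of $Z$ is
a symplectic submanifold of codimension $m$. Choose defining functions of
this submanifold with brackets $-\omega$ on it, pull them back to $P$ and
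extend them to $M$. They form a normalized set satisfying (\ref{inv}). In
particular the obstruction in the example (\ref{hopf}) is purely global.

\medskip
$\mathbf{2)}$ The second method corrects the first class constraints but
keeps their algebra. Suppose that
\begin{equation}
\{\phi_i,\phi_j\}={c_{ij}}^l\phi_l
\label{lie}
\end{equation}
and that the $\phi_i$ generate a proper action of a connected Lie group
$\mathcal G$. Every action of a compact group is proper. Let $\rho_i$ be
the generators of a representation $\mathcal R$ of $\mathcal G$ on $\R^m$
preserving $\omega$, so that $[\rho_i,\rho_j]={c_{ij}}^l\rho_l$. Since
$\{\mu_i,\mu_j\}=\frac12\eta^T\omega^{-1}[\rho_i,\rho_j]\eta$, the
functions (\ref{quad}) obey (\ref{lie}) exactly.

\res{6}{An embedding with $\Phi_i=\phi_i+\mu_i(\eta)$ exists if and only
if Eqs.~(\ref{basic}) and (\ref{par}) have a common smooth solution on
$Z$. In that case $T$ and $H$ can be taken of first order. If, moreover,
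$\R^m$ is a direct sum of two invariant Lagrangian subspaces, there is an
embedding entirely of first order whose $\Phi_i$ obey (\ref{lie})
exactly.}

Necessity was again shown in section 3. Given $\chi$, let
$\theta^0=\Lambda\tau$, where $\Lambda$ is a smooth extension of
$\chi^{-1}$ to $M$. By (\ref{defect}) and (\ref{par}), the differential of
$\{\theta^0,\phi_i\}-\rho_i\theta^0$ vanishes on $TP$ along $Z$. Both $P$
and $Z$ are invariant and $\mathcal G$ is connected, so this integrates to
\begin{equation}
d(\theta^0\circ g)=\mathcal R(g)\,d\theta^0\qquad
\text{on }TP\text{ along }Z .
\label{jet}
\end{equation}
Let $dg$ be a right invariant measure. A proper action admits a smooth
function $b\geq0$ with $\int b(gx)\,dg=1$, where the range of integration
is compact, locally uniformly in $x$. For a compact group one takes $b$
constant. Put
\begin{equation}
\theta(x)=\int_{\mathcal G}\mathcal R(g)^{-1}\theta^0(gx)\,b(gx)\,dg .
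\end{equation}
This function vanishes on $Z$. By (\ref{jet}), $d\theta-d\theta^0$ is a
combination of the $d\phi_i$ along $Z$, so $\theta$ is a normalized set.
Right invariance gives $\theta(gx)=\mathcal R(g)\theta(x)$, that is,
\begin{equation}
\{\theta,\phi_i\}=\rho_i\theta\qquad\text{strongly.}
\label{cov}
\end{equation}

We start the three steps from this $\theta$. Equation (\ref{cov}) implies
$\{W,\phi_i\}=[\rho_i,W]$, and the same relation then holds for
$W^{-1/2}$. So Step 1 preserves (\ref{cov}). In Step 2 we have
$\{h_s,\phi_i\}=-h_{\rho_is}$. Therefore $gE(z,s)=E(gz,\mathcal R(g)s)$
for $g$ near the identity, and
\begin{equation}
X_{\phi_i}=X_{\phi_i}|_\Sigma+(\rho_is)_\alpha\frac{\partial}{\partial s_\alpha}.
\label{X}
\end{equation}
This vector field preserves $\Omega$ and $\Omega_0$ and commutes with the
scaling of $s$. Hence it preserves $\sigma$ and $Y_t$, and commutes with
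$\psi_1$. So (\ref{X}) remains true with $y$ in place of $s$. By
(\ref{yy}) its right hand side is then the Hamiltonian vector field of
$\bar\phi_i-\mu_i(y)$. This function agrees with $\phi_i$ on $\Sigma$, and
therefore
\begin{equation}
\phi_i=\bar\phi_i-\mu_i(y).
\label{phi}
\end{equation}
It follows that $\phi_i+\mu_i(\eta)=\bar\phi_i+\mu_i(\eta)-\mu_i(y)$
vanishes on $C$, as required.

For the last statement, let $\Pi$ be the projection on one of the two
Lagrangian subspaces along the other. The $\mu_i$ vanish on both
subspaces, because these are invariant. Define
\begin{equation}
\Phi_i=\bar\phi_i-\mu_i(y+\Pi\eta)=\phi_i-y^T\omega^{-1}\rho_i\Pi\eta .
\label{half}
\end{equation}
The components of $\Pi\eta$ commute with each other, so $y+\Pi\eta$ has
the same brackets as $y$. Comparison with (\ref{phi}) shows that the
$\Phi_i$ obey (\ref{lie}). On $C$ we have $y+\Pi\eta=(1-\Pi)y$, where the
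$\mu_i$ vanish. Hence $\Phi_i=0$ on $C$, and Result 6 is proved.

Taking $\rho_i=0$, we see that for a proper action the criterion of
Result 5 can be tested on $Z$ alone. In the example (\ref{hopf}), where
that test fails, the choice $\rho=\Gamma$, $\chi=1$ solves both equations.

For Chern-Simons theory the construction is explicit, since (\ref{split})
and (\ref{G}) already have the form (\ref{yy}) and (\ref{phi}). We may
include unconstrained matter with charge density $j^0$ and any gauge
invariant Hamiltonian $H_m[A_i]$. The Gauss constraint is then $G+j^0$. We
use the first class Hamiltonian $H_0=H_m[a_i]-\int A_0\cdot(G+j^0)$, which
agrees with the canonical one when $\tau^i=0$. Introduce Lie algebra
valued fields with $\{\eta^i,\eta^j\}=k\varepsilon^{ij}$. Equation
(\ref{quad}) adds $[\eta^1,\eta^2]/k$ to the Gauss constraint, and this is
the second order constraint of Kim and Park \cite{KP}. Equation
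(\ref{half}) gives instead
\begin{equation}
\begin{aligned}
T^i&=\tau^i+\eta^i,\\
\Phi&=G+j^0-\frac1k[\eta^1,\tau^2]
 =kB(a)+j^0-\frac1k[T^1,\tau^2],\\
H&=H_m[a_i]-\int A_0\cdot\Phi ,
\end{aligned}
\label{csemb}
\end{equation}
with $\pi^0$ unchanged.

This can be checked directly. The pair $(T^1,\tau^2)$ has the same
brackets as $(\tau^1,\tau^2)$ and commutes with $a_i$ and with the matter
fields. So (\ref{Galg}) holds with $G,\tau^1$ replaced by $\Phi,T^1$, and
$H_m[a_i]$ commutes with $\Phi$. The constraint $T^2$ commutes with $T^1$,
$\tau^2$ and $a_i$. The only nonzero brackets among $\pi^0$, $T^i$, $\Phi$
and $H$ are therefore
\begin{equation}
\begin{gathered}
\{\Phi(\lambda),\Phi(\lambda')\}=\Phi([\lambda,\lambda']),\qquad
\{T^1,\Phi(\lambda)\}=[\lambda,T^1],\\
\{\pi^0,H\}=\Phi,\qquad\{\Phi,H\}=-[A_0,\Phi],\qquad
\{T^1,H\}=-[A_0,T^1].
\end{gathered}
\end{equation}
The constraints (\ref{csemb}) are local polynomials, defined on the whole
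phase space. The gauge algebra and the chain $\pi^0\to\Phi$ are preserved
exactly. By Result 4, the order of the Gauss constraint in the pure
non-abelian theory cannot be lowered further. Unlike the embedding of
\cite{KP}, this one singles out a spatial direction.

\section*{Concluding Remarks}
We have seen that, with weak involution, the lowest order equation
(\ref{basic}) is the only obstruction to a BFT embedding of a regular
mixed system, and that first order in $\eta$ always suffices. The exact
condition for keeping the first class constraints, left open in \cite{MS},
is given by Result 3 for the scheme used there and by Result 5 in general.
It concerns the action of the gauge transformations on the second class
constraints, and it is independent of the Hamiltonian. When it fails, as
in Chern-Simons theory, the second method can still preserve the gauge
algebra.

Our results are classical and concern bosonic constraints. The general
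constructions hold in a neighbourhood of the constraint surface. Their
coefficients are obtained by integrating two flows, and they need not be
elementary functions of the original variables. In field theory we have
proved locality only when the second class constraints contain no spatial
derivatives. We do not know whether local embeddings of finite order exist
in general beyond that case, for instance for Chern-Simons theory in five
dimensions.

\end{document}
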